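\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\title{A Short Proof of Two Interpretations of the Fishburn Numbers and their Refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levande proved that the Fishburn numbers count matchings with no 2-nestings,
and also inversion tables in which $j+1$ never precedes $j$. He gave two
refined generating functions for the latter. We give a short proof of these
results with no signed objects and no involutions. Gluing certain adjacent
endpoints turns a matching with no 2-nestings into a set partition whose blocks
can be chosen independently, so the generating function can be read off as a
sum of products. A symmetry of that sum then yields Zagier's series and both of
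its Kitaev--Remmel refinements.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{matching} on $[2n]$ divides $\{1,\ldots,2n\}$ into $n$ pairs, which we
draw as arcs. Two arcs $(a,b),(c,d)$ with $a<c<d<b$ form a \textit{nesting}. It
is a \textit{$k$-nesting} if $c-a\le k$, a \textit{left-nesting} if $c-a=1$, and
a \textit{right-nesting} if $b-d=1$. Forbidding all nestings gives the Catalan
numbers. Forbidding only left- and right-nestings, as Stoimenow \cite{Sto} did,
gives the \textit{Fishburn numbers} $f_n$, for which Zagier \cite{Zag} found the
series
\begin{equation}\label{zagier}
\sum_{n\ge0}f_nt^n=\sum_{m\ge0}\prod_{i=1}^m\bigl(1-(1-t)^i\bigr).
\end{equation}
We take \eqref{zagier} as the definition of $f_n$. By work of Bousquet-M\'elou,
Claesson, Dukes and Kitaev \cite{BCDK}, the same numbers count
$\mathbf{(2+2)}$-free posets and ascent sequences. Claesson and Linusson
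\cite{CL} conjectured that they also count matchings with no 2-nestings.

Kitaev and Remmel \cite{KR} showed that ascent sequences, counted by length and
by number of zeros, have the generating function
\begin{equation}\label{krone}
1+\sum_{m\ge1}\frac{zt}{(1-zt)^m}\prod_{i=1}^{m-1}\bigl(1-(1-t)^i\bigr),
\end{equation}
and they conjectured that this series equals
\begin{equation}\label{krtwo}
\sum_{m\ge0}\prod_{i=1}^m\bigl(1-(1-t)^{i-1}(1-zt)\bigr).
\end{equation}

Levande \cite{Lev} settled both conjectures; the second was also proved by
Jel\'{\i}nek \cite{Jel} and by Yan \cite{Yan}. To state Levande's result, recall
that an \textit{inversion table} is an integer sequence $a_1\ldots a_n$ with
$0\le a_i\le i-1$, and call the entry $a_i$ \textit{maximal} if $a_i=i-1$. Let
$T_n$ be the set of inversion tables of length $n$ in which no value $j+1$
occurs anywhere before a value $j$. Let $T_{n,d}$ consist of those with exactly
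$d$ maximal entries.

\begin{thm}[Levande]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] There are $f_n$ matchings on $[2n]$ with no 2-nestings, and
$|T_n|=f_n$.
\item[(ii)] The series $\sum_{n,d\ge0}|T_{n,d}|\,t^nz^d$ equals both
\eqref{krone} and \eqref{krtwo}.
\end{enumerate}
\end{thm}

Levande's proof constructs a sign-reversing involution on fillings of
staircases, and needs a second involution and a further bijection to reach
\eqref{krone}. The other proof we know of, due to Fu, Jin, Lin, Yan and Zhou
\cite{FJLYZ}, gives finer information. It matches a recursive decomposition of
$T_n$ with one of ascent sequences, whose generating function is found by the
kernel method.

In this paper we count the objects directly. Section~2 encodes set partitions
with no left-nestings by sequences of multisets. Section~3 shows that matchings
with no 2-nestings correspond to the sequences whose multisets are non-empty and
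have only even elements, and part (i) follows by a short calculation. Section~4
proves part (ii) by running the same argument with singletons allowed. No
outside result is used.

Note: Several ingredients have earlier sources, although we prove each of them.
Claim~\ref{code} extends a bijection of Claesson and Linusson \cite{CL}, and the
enumeration it implies is, after reflection, a theorem of Chen, Fan and Zhao
\cite[Theorem~1.4]{CFZ}, who also proceed bijectively. Claim~\ref{tables}, and
the idea of separating out the maximal entries, come from \cite{Lev}. Gluing a
right endpoint to the next left endpoint is a standard operation; Yan and Xu
\cite{YX} use it for a related problem on neighbor crossings.
Claim~\ref{identity} is an identity that Andrews and Jel\'{\i}nek \cite{AJ}
derived from the Rogers--Fine identity. Our contribution is the rule that
selects which endpoints to glue, and the resulting proof.

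\section{From partitions to tables}

We draw a set partition of $[N]$ by joining consecutive elements of each block
with an arc, and define its nestings as for matchings. The largest element of a
block is an \textit{end}. Every other point $x$ is an \textit{opener}, and $x^+$
denotes the next element of its block. The arcs leaving two openers $x<y$ are
nested exactly when $x^+>y^+$.

Call two openers \textit{successive} if no opener lies between them. If
$x,x+1,x+2$ are openers and $x^+>(x+2)^+$, then $x^+>(x+1)^+$ or
$(x+1)^+>(x+2)^+$. Hence:
\begin{itemize}
\item[$(*)$] There is a 2-nesting if and only if $x^+>y^+$ for some successive
openers $x<y$ with at most one point between them.
\end{itemize}

Number the blocks $1,\ldots,m$ in the order of their ends. The \textit{level} of
an opener is the number of ends to its left. The openers of one level form an
interval, so a partition has no left-nestings if and only if $x\mapsto x^+$ is
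increasing on each level.

A \textit{table} is a sequence $A_1\ldots A_m$, $m\ge0$, in which $A_i$ is a
finite, possibly empty, multiset with elements in $\{0,\ldots,i-1\}$. For a
partition $P$, let $\phi(P)$ be the table in which $A_i$ lists the levels of the
openers in block $i$. Then $|A_i|$ is the number of arcs in block $i$.

\begin{claim}\label{code}
$\phi$ is a bijection from partitions with no left-nestings to tables.
\end{claim}

\begin{proof}
A table $A_1\ldots A_m$ tells us which points are ends and which are openers:
there are $m$ ends, and one opener of level $j$ for each copy of $j$ in the
table. Put the $i$-th end in block $i$. We now hand out the openers from right
to left.

On reaching an opener $x$ of level $j$, call block $i$ \textit{eligible} if it
has so far received fewer openers of level $j$ than $A_i$ prescribes. Such a
block exists, and its end lies to the right of $x$ because $i>j$. Call the
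leftmost point it currently holds its \textit{tip}.

The tip of the block that receives $x$ will be $x^+$. The tip of any other
eligible block will be $y^+$ for some opener $y<x$ of the same level. To avoid
left-nestings we must therefore give $x$ to the eligible block whose tip is
furthest right. This forced rule also succeeds. Once $x$ is placed, all eligible
blocks have their tips to the left of $x^+$, so $(x-1)^+<x^+$ whenever $x-1$ is
an opener.
\end{proof}

A \textit{partial matching} is a partition whose blocks have size one or two.
Its table can be written as a word $b_1\ldots b_m$, where $b_i$ is the element
of $A_i$, or a blank if block $i$ is a singleton. Matchings give the words
without blanks, which are the inversion tables.

\begin{claim}\label{tables}
A partial matching $X$ with no left-nestings has a 2-nesting if and only if some
$j+1$ precedes some $j$ in $\phi(X)$.
\end{claim}

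\begin{proof}
By $(*)$, we need only examine the last opener of a level $j$ and the first
opener of level $j+1$. The opener recorded by $b_i$ is joined to the $i$-th end,
and $x\mapsto x^+$ is increasing on each level. So these two openers are
recorded by the last $j$ and the first $j+1$ in the word. Their arcs are nested
exactly when the first $j+1$ precedes the last $j$.
\end{proof}

In particular, there are $|T_n|$ matchings on $[2n]$ with no 2-nestings.

\section{The main proof}

\begin{claim}\label{glue}
Matchings on $[2n]$ with no 2-nestings are in bijection with tables
$A_1\ldots A_m$ such that $\sum_i|A_i|=n$ and each $A_i$ is non-empty and has
only even elements.
\end{claim}

\begin{proof}
Given any matching $X$, write $L$ for each left endpoint and $R$ for each right
endpoint. Reading from the left, this word can be cut in exactly one way into
the pieces
\[
L,\qquad RL,\qquad RR,
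\]
with possibly one $R$ left over at the end. Glue the two points of each piece
$RL$ into a single point. The result is the diagram of a partition $P$ with $n$
arcs and no singletons. A piece $L$ or $RL$ becomes one opener and a piece $RR$
becomes two ends, so every opener of $P$ has even level.

Conversely, take a partition with no singletons whose openers all have even
level. For each $h$, its ends numbered $2h-1$ and $2h$ are adjacent if both
exist. Splitting every point that lies on two arcs into $RL$ therefore gives a
matching already cut into the pieces above, and this inverts the gluing.

Gluing keeps the left endpoints in order and the right endpoints in order, so it
preserves which arcs are nested. Every $L$ finishes a piece. Hence two
successive openers of $X$ become adjacent in $P$ exactly when the piece after
the first one is $L$ or $RL$, that is, when at most one point separates them. By
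$(*)$, $X$ has no 2-nestings if and only if $P$ has no left-nestings. Now apply
Claim~\ref{code}.
\end{proof}

For example, the matching $(1,3)(2,6)(4,7)(5,10)(8,9)$ is cut as
$L\,|\,L\,|\,RL\,|\,L\,|\,RR\,|\,L\,|\,RR$. Gluing gives the blocks
$\{2,5\},\{1,3,6\},\{7,8\},\{4,9\}$, whose table is
$\{0\}\,\{0,0\}\,\{2\}\,\{0\}$.

Put $q=1-t$. For power series $u,v\in1+t\,\mathbb{Z}[z][[t]]$, write
$\overline{u}=1/u-1$ and define
\[
S(u,v)=1+\overline{u}+\overline{u}\cdot\overline{v}
+\overline{u}\cdot\overline{v}\cdot\overline{uq}
+\overline{u}\cdot\overline{v}\cdot\overline{uq}\cdot\overline{vq}+\cdots.
\]
The terms are the partial products of the sequence
$\overline{u},\ \overline{v},\ \overline{uq},\ \overline{vq},\
\overline{uq^2},\ \overline{vq^2},\ldots$. Each factor is divisible by $t$, so
the sum converges formally. Removing the first factor gives
\begin{equation}\label{shift}
S(u,v)=1+\overline{u}\,S(v,uq).
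\end{equation}

Non-empty multisets on $h$ symbols, counted by size, have the generating
function $q^{-h}-1=\overline{q^h}$. In Claim~\ref{glue} the multisets are chosen
independently, on $1,1,2,2,3,3,\ldots$ symbols. Therefore
\begin{equation}\label{count}
\sum_{n\ge0}|T_n|\,t^n=S(q,q).
\end{equation}

\begin{claim}\label{identity}
$\displaystyle S(u,v)=\sum_{m\ge0}(q/v)^m\prod_{i=1}^m(1-uq^{i-1})$.
\end{claim}

\begin{proof}
Add the terms of $S(u,v)$ two at a time. Since $1+\overline{uq^h}=1/(uq^h)$,
\[
u\,S(u,v)=\sum_{h\ge0}q^{-h}\prod_{i=0}^{h-1}\overline{uq^i}\cdot\overline{vq^i},
\]
which is symmetric in $u$ and $v$. Thus $v\,S(v,uq)=uq\,S(uq,v)$, and
\eqref{shift} becomes
\[
S(u,v)=1+(q/v)(1-u)\,S(uq,v).
\]
Iterate this equation. After $m$ steps the remainder is divisible by $t^m$.
\end{proof}

For $u=v=q$, the sum in Claim~\ref{identity} is \eqref{zagier}. With
\eqref{count}, this proves Theorem~\ref{main}(i).

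\section{The refined generating functions}

\subsection{Maximal entries as singletons}
We extend the word of a matching to partial matchings by writing $Z$ for each
singleton. Call a partial matching \textit{admissible} if its word begins with
$Z$ and has no factor $LZ$.

\begin{claim}\label{singletons}
For $n\ge1$, the set $T_{n,d}$ is in bijection with the admissible partial
matchings that have $n-d$ arcs, $d$ singletons and no 2-nestings.
\end{claim}

\begin{proof}
In an inversion table $a_1\ldots a_n$, replace the maximal entries by blanks and
add $1$ to the others. This is a bijection onto the words $b_1\ldots b_n$ in
which each $b_i$ is a blank or lies in $\{1,\ldots,i-1\}$.

A forbidden pair $p<r$, $a_p=a_r+1$, has $a_r\le p-2$, so $a_r$ is never
maximal. If $a_p$ is not maximal, the pair becomes $b_p=b_r+1$. If $a_p$ is
maximal, it becomes a blank $b_p$ together with an entry $b_r=p-1$, and for such
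an entry $r>p$ is automatic. So $T_n$ corresponds to the words in which
\begin{itemize}
\item no $j+1$ precedes a $j$, and
\item $b_1$ is blank, and $p-1$ does not occur whenever $b_p$ is blank.
\end{itemize}
(The case $p=1$ excludes the entry $0$.) Now apply $\phi^{-1}$. By
Claim~\ref{tables}, the first condition says that there are no 2-nestings. The
openers of level $p-1$ are the ones directly before the $p$-th end, so the
second condition says that the partial matching is admissible.
\end{proof}

\subsection{The two formulas}
Put $w=1-zt$.

\begin{claim}\label{refined}
$\displaystyle\sum_{n,d\ge0}|T_{n,d}|\,t^nz^d=S(w,q)$.
\end{claim}

\begin{proof}
We count the partial matchings of Claim~\ref{singletons}, with weight $t$ for
each arc and $zt$ for each singleton. A word begins with $Z$ and avoids $LZ$ if
and only if it can be cut into an initial piece $Z\,Z^e$ followed by pieces
\[
L,\qquad RL,\qquad RR\,Z^e,\qquad RZ\,Z^e,
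\]
with possibly one $R$ left over at the end. Here each piece has its own exponent
$e\ge0$. The cutting is unique, since no piece after the first begins with $Z$.

Glue each piece $RL$ as before. Erase each string $Z^e$, and record $e$ as a
label on the point preceding it. The initial piece now contributes one end, and
each piece $RR\,Z^e$ or $RZ\,Z^e$ contributes two ends, the first of them an
$R$. We obtain a non-empty partition $P$ in which
\begin{itemize}
\item every opener has odd level,
\item no even-numbered block is a singleton, and
\item the labelled points are exactly the ends of the odd-numbered blocks.
\end{itemize}
Conversely, any such partition begins with a singleton, and its ends numbered
$2h$ and $2h+1$ are adjacent if both exist. Splitting the points that lie on two
arcs and restoring the strings $Z^e$ therefore inverts the construction,
whatever the labels are. As in Claim~\ref{glue}, nestings are preserved, and two
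successive openers become adjacent exactly when at most one point separated
them. So the partial matching has no 2-nestings if and only if $P$ has no
left-nestings.

By Claim~\ref{code} we may again choose the multisets $A_i$ independently. Each
of $A_{2h}$ and $A_{2h+1}$ has $h$ odd numbers available. The multiset $A_{2h}$
must be non-empty, so block $2h$ contributes $\overline{q^h}$. The multiset
$A_{2h+1}$ may be empty, in which case the block is a singleton, and the label
of this block has weight $(zt)^e$. So block $2h+1$ contributes
\[
\frac{zt+(q^{-h}-1)}{1-zt}=\frac{1}{wq^h}-1=\overline{wq^h}.
\]
Blocks $1,2,3,4,\ldots$ thus contribute
$\overline{w},\ \overline{q},\ \overline{wq},\ \overline{q^2},\ldots$. Summing
over the number of blocks, and adding $1$ for $n=0$, gives $S(w,q)$.
\end{proof}

For example, $0001416\in T_{7,3}$ becomes ${*}112{*}2{*}$, with $*$ for a blank.
Its partial matching is cut as $Z\,|\,L\,|\,L\,|\,RL\,|\,L\,|\,RRZ\,|\,RZ$. The
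final table is $\emptyset\,\{1\}\,\{1,1\}\,\{1\}\,\emptyset$, with labels
$0,1,0$ on blocks $1,3,5$.

Both formulas now follow from Claim~\ref{identity}. Applied directly, it gives
\[
S(w,q)=\sum_{m\ge0}\prod_{i=1}^m(1-wq^{i-1}),
\]
which is \eqref{krtwo}. Applied after one use of \eqref{shift}, it gives
\[
S(w,q)=1+\overline{w}\,S(q,wq)
=1+\frac{zt}{w}\sum_{m\ge0}\frac1{w^m}\prod_{i=1}^m(1-q^i),
\]
which is \eqref{krone}. This proves Theorem~\ref{main}(ii).

\section{Further Research Directions}

With its terms added in pairs, $S(1-zt,1-t)$ is the series $F_2(t,zt)$ of
Andrews and Jel\'{\i}nek \cite{AJ}. Among other things, they asked for a
combinatorial proof that this series equals \eqref{krtwo}. The bijection behind
Claim~\ref{refined}, combined with Levande's involution, is such a proof. We do
not know a direct bijection from the tables of Claim~\ref{glue} to ascent
sequences. One would replace the algebra in our proof of Theorem~\ref{main}(i).

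Our gluing works because at most one point lies between the two openers of a
2-nesting. We do not know whether another choice of pieces gives a sum of
products for matchings with no $k$-nestings when $k\ge3$.

\begin{thebibliography}{99}

\bibitem{AJ} G.~E. Andrews and V.~Jel\'{\i}nek, On $q$-series identities related
to interval orders, \textit{European J. Combin.} 39 (2014), 178--187.

\bibitem{BCDK} M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes and S.~Kitaev,
$(2+2)$-free posets, ascent sequences and pattern avoiding permutations,
\textit{J. Combin. Theory Ser. A} 117 (2010), 884--909.

\bibitem{CFZ} W.~Y.~C. Chen, N.~J.~Y. Fan and A.~F.~Y. Zhao, Partitions and
partial matchings avoiding neighbor patterns, arXiv:1009.4535.

\bibitem{CL} A.~Claesson and S.~Linusson, $n!$ matchings, $n!$ posets,
\textit{Proc. Amer. Math. Soc.} 139 (2011), 435--449.

\bibitem{FJLYZ} S.~Fu, E.~Y. Jin, Z.~Lin, S.~H.~F. Yan and R.~D.~P. Zhou, A new
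decomposition of ascent sequences and Euler--Stirling statistics,
arXiv:1909.07277.

\bibitem{Jel} V.~Jel\'{\i}nek, Counting general and self-dual interval orders,
\textit{J. Combin. Theory Ser. A} 119 (2012), 599--614.

\bibitem{KR} S.~Kitaev and J.~Remmel, Enumerating $(2+2)$-free posets by the
number of minimal elements and other statistics, \textit{Discrete Appl. Math.}
159 (2011), 2098--2108.

\bibitem{Lev} P.~Levande, Two new interpretations of the Fishburn numbers and
their refined generating functions, arXiv:1006.3013. See also: Fishburn
diagrams, Fishburn numbers and their refined generating functions,
\textit{J. Combin. Theory Ser. A} 120 (2013), 194--217.

\bibitem{Sto} A.~Stoimenow, Enumeration of chord diagrams and an upper bound for
Vassiliev invariants, \textit{J. Knot Theory Ramifications} 7 (1998), 93--114.

\bibitem{Yan} S.~H.~F. Yan, On a conjecture about enumerating $(2+2)$-free
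posets, \textit{European J. Combin.} 32 (2011), 282--287.

\bibitem{YX} S.~H.~F. Yan and Y.~Xu, On partitions avoiding right crossings,
arXiv:1110.0904.

\bibitem{Zag} D.~Zagier, Vassiliev invariants and a strange identity related to
the Dedekind eta-function, \textit{Topology} 40 (2001), 945--960.

\end{thebibliography}
\end{document}
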